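\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\unl}{\underline{\ell}}
\newcommand{\um}{\underline{m}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\MCM}{MCM}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Compatibility in Grassmannian categories of infinite rank]{A short proof of the compatibility theorem for Grassmannian categories of infinite rank}
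\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of August, Cheung, Faber, Gratz, and Schroll: generically free graded maximal Cohen--Macaulay modules of rank $1$ over $\C[x,y]/(x^k)$ correspond to Pl\"ucker coordinates, and $\Ext^1$ between two of them vanishes exactly when the coordinates are compatible. After setting $y=1$, the trace pairing on matrices expresses the dimension of $\Ext^1$ through the $\Hom$-spaces in both directions, for generically free modules of any rank. In rank $1$ this recovers the known dimension formula, and compatibility is read off from the highest and lowest points of a walk.
\end{abstract}

\maketitle

\section{Introduction}

The coordinate ring of a Grassmannian is one of the basic examples of a cluster algebra \cite{Scott}. Its Pl\"ucker coordinates are cluster variables, and two of them are compatible when the subsets labelling them do not cross. Jensen, King, and Su \cite{JKS16} gave this condition a homological meaning. They matched the Pl\"ucker coordinates with the equivariant maximal Cohen--Macaulay modules of rank $1$ over the curve $x^k=y^{n-k}$, in such a way that compatibility becomes the vanishing of $\Ext^1$. Baur and Bogdanic \cite{BB} went on to compute the extension spaces between these modules.

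August, Cheung, Faber, Gratz, and Schroll \cite{ACFGS} found the counterpart of this picture for $n=\infty$. Here the Pl\"ucker coordinates $p_{\unl}$ are labelled by the $k$-subsets $\unl$ of $\Z$, and they generate a cluster algebra $\cA_k$ of infinite rank. The category is
\[
\cC=\MCM_\Z R,\qquad R=\C[x,y]/(x^k),\qquad \deg x=1,\quad \deg y=-1,
\]
and its objects are the graded maximal Cohen--Macaulay $R$-modules. The purpose of this paper is to give short proofs of Theorems A, B, and C of \cite{ACFGS}. The first of these sets up the correspondence.

\begin{thma}[Theorem \ref{T:bijection}]
There is a bijection $p_{\unl}\mapsto I(\unl)$ from the Pl\"ucker coordinates of $\cA_k$ to the isomorphism classes of generically free modules of rank $1$ in $\cC$.
\end{thma}

The second is the main result.

\begin{thmb}[Theorem \ref{T:compatible}]
The coordinates $p_{\unl}$ and $p_{\um}$ are compatible if and only if $\Ext^1_\cC(I(\unl),I(\um))=0$.
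\end{thmb}

The third gives the dimension of this space in terms of two integers $\alpha$ and $\beta$, which are recalled in Definition \ref{D:alpha}.

\begin{thmc}[Theorem \ref{T:dimension}]
For all $k$-subsets $\unl$ and $\um$,
\[
\dim\Ext^1_\cC(I(\unl),I(\um))=\alpha(\unl,\um)+\beta(\unl,\um)-k-|\unl\cap\um|.
\]
\end{thmc}

The only earlier proof for general $k$ that we know of is the original one. There, Theorem A is obtained by realising generically free modules as syzygies, using Gorenstein duality. Theorem C comes from an explicit matrix factorisation, with a coefficient computation for each of its two matrices. Theorem B then requires a case analysis of staircase paths for disjoint subsets, followed by an induction which tracks $\alpha$ and $\beta$ as common elements are deleted.

We work instead with free $\C[y]$-modules and set $y=1$. An extension of generically free modules then splits, so its cocycle is a commutator with $x$. Such commutators are detected by the trace pairing, and counting dimensions gives the following extension of Theorem C to all ranks.

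\begin{thmd}[Theorem \ref{T:general}]
If $M,N\in\cC$ are generically free of ranks $r$ and $r'$, then
\[
\dim\Ext^1_\cC(M,N)=\dim\Hom_\cC(M,N)+\dim\Hom_\cC(N,M)-krr'-\nu(M,N),
\]
where $\nu(M,N)=\sum_{d\in\Z}\dim(M/yM)_d\cdot\dim(N/yN)_d$.
\end{thmd}

In rank $1$ the four terms on the right are the four terms of Theorem C. To deduce Theorem B, we use the walk which steps up at the elements of $\um$ and down at those of $\unl$. Common elements do not move this walk, so no reduction to disjoint subsets is needed. The whole argument uses no projective resolution and no induction, and it relies on no result of the papers cited here.

Several of the ideas have precedents. Theorem D is an analogue of Crawley-Boevey's formula for finite dimensional modules over preprojective algebras \cite[Lemma 1]{CB}, and the idea of obtaining $\Hom(N,M)$ by duality is borrowed from that setting. The modules $I(\unl)$, and the fact that graded ideals of $R$ are monomial, are from \cite{ACFGS}. In rank $1$, our coboundary map is the first differential of the complex in \cite[Section 4.2]{ACFGS}, where rank--nullity is also applied to it; the trace pairing replaces the second differential. The walk is, up to normalisation, the difference of two rims in the sense of \cite{JKS16,BB}. Its extreme values play the role of the invariant $\kappa$ of \cite{JKS22}.

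For $k=2$ much more is known: the generically free modules in $\cC$ are stably equivalent to the Holm--J{\o}rgensen cluster category of type $A_\infty$, see \cite{ACFGS2}. Our arguments treat all $k\geq2$ in the same way.

\section{Preliminaries}

Throughout, $k\geq2$ is fixed, and dimensions are taken over $\C$.

\subsection{Pl\"ucker Coordinates}

A \emph{$k$-subset} is a set $\unl=\{\ell_1<\dots<\ell_k\}$ of integers. The algebra $\cA_k$ has one generator $p_{\unl}$ for each $k$-subset, called a \emph{Pl\"ucker coordinate}, and is defined by the quadratic Pl\"ucker relations. Only the labels will matter to us. A \emph{crossing} of $\unl$ and $\um$ is a sequence $d_1<d_2<d_3<d_4$ whose terms lie alternately in $\unl\setminus\um$ and $\um\setminus\unl$, starting with either. If there is none, then $p_{\unl}$ and $p_{\um}$ are \emph{compatible}.

\begin{definition}[{\cite[Definition 4.6]{ACFGS}}]\label{D:alpha}
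Let $\alpha(\unl,\um)$ be the largest $p\in\{0,\dots,k\}$ such that $\ell_i\leq m_j$ whenever $j-i=k-p$. Let $\beta(\unl,\um)$ be the largest $p\in\{0,\dots,k\}$ such that $\ell_i\geq m_j$ whenever $i-j=k-p$.
\end{definition}

Both conditions are empty for $p=0$. Exchanging $i$ and $j$ gives $\beta(\unl,\um)=\alpha(\um,\unl)$.

\subsection{Maximal Cohen--Macaulay Modules}

The ring $R$ has dimension $1$, and its maximal ideals are the $(x,y-c)$ with $c\in\C$. A finitely generated module is therefore maximal Cohen--Macaulay when none of these ideals kills a nonzero element. Since $x$ is nilpotent, this means that the module is torsion-free over $\C[y]$. Hence $\cC$ consists of the graded $R$-modules which have a finite homogeneous $\C[y]$-basis, and it is closed under extensions. We write $\Hom$ and $\Ext^1$ for morphisms and extensions in $\cC$; these have degree $0$.

Put $\cF=R[y^{-1}]$. A module $M\in\cC$ is \emph{generically free of rank $r$} if $M[y^{-1}]=M\otimes_R\cF$ is a graded free $\cF$-module of rank $r$. As $y$ is a unit of degree $-1$ in $\cF$, all degree shifts of $\cF$ are isomorphic, so the condition says that $M[y^{-1}]\cong\cF^r$.

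\section{Generically Free Modules}

In this section, we classify the modules of rank $1$ and then prove Theorem D.

\subsection{Bijection with Pl\"ucker Coordinates}

For integers $\ell_1,\dots,\ell_k$, consider the monomials $e_i=x^{i-1}y^{i-1-\ell_i}\in\cF$. They are linearly independent over $\C[y]$, and
\begin{equation}\label{E:basis}
\deg e_i=\ell_i,\qquad xe_i=y^{\ell_{i+1}-\ell_i-1}e_{i+1}\quad(i<k),\qquad xe_k=0.
\end{equation}
Their $\C[y]$-span is thus an $R$-submodule of $\cF$ exactly when $\ell_1<\dots<\ell_k$. In that case we call it $I(\unl)$. It lies in $\cC$, and $I(\unl)[y^{-1}]=\cF$. Multiplication by $y^{\ell_k-k+1}$ identifies it with the shifted ideal denoted $I(\unl)$ in \cite{ACFGS}.

\begin{theorem}\label{T:bijection}
Every generically free module $M\in\cC$ of rank $1$ is isomorphic to $I(\unl)$ for a unique $k$-subset $\unl$.
\end{theorem}

\begin{proof}
Since $y$ acts injectively on $M$, we may regard $M$ as a graded submodule of $M[y^{-1}]=\cF$. A nonzero homogeneous element of $\cF$ is a monomial times a polynomial in $xy$ with nonzero constant term. The second factor is a unit of $R$, because $xy$ is nilpotent. Hence $M$ is spanned by monomials.

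For $1\leq i\leq k$, some monomial $x^{i-1}y^a$ lies in $M$, as $M[y^{-1}]=\cF$. The exponents $a$ which occur are bounded below, as $M$ is finitely generated. Let $e_i$ be the monomial with the least such exponent, and let $\ell_i$ be its degree. Then $M=\bigoplus_i\C[y]e_i$, so $\unl$ is increasing by \eqref{E:basis} and $M=I(\unl)$. For uniqueness, note that $\unl$ is the set of degrees in which $M/yM$ is nonzero.
\end{proof}

\subsection{Specialisation at \texorpdfstring{$y=1$}{y=1}}

For $M\in\cC$, put $\ov M=M/(y-1)M$. This is a finite dimensional module over $\Lambda=\C[x]/(x^k)$. It is unchanged if we first invert $y$, so $\ov M\cong\Lambda^r$ when $M$ is generically free of rank $r$.

Let $M,N\in\cC$ have homogeneous $\C[y]$-bases $(e_i)$ and $(f_j)$, of degrees $(\ell_i)$ and $(m_j)$; repeated degrees are allowed. These induce bases of $\ov M$ and $\ov N$, in which we view $H=\Hom_\C(\ov M,\ov N)$ as a space of matrices. For $s\in\Z$, set
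\[
H_s=\{(c_{ji})\in H\mid c_{ji}=0\text{ unless }\ell_i+s\leq m_j\}.
\]
The $\C[y]$-linear maps $M\to N$ of degree $s$ are exactly the maps
\[
e_i\longmapsto\sum_jc_{ji}\,y^{m_j-\ell_i-s}f_j,\qquad (c_{ji})\in H_s.
\]
Setting $y=1$ therefore identifies them with $H_s$, compatibly with composition. In particular, an equation between homogeneous maps of the same degree can be checked at $y=1$. Define
\[
\delta\colon H\to H,\qquad \delta\psi=x\psi-\psi x.
\]
Then $\ker\delta=\Hom_\Lambda(\ov M,\ov N)$, and
\begin{equation}\label{E:hom}
\Hom(M,N)=H_0\cap\ker\delta.
\end{equation}

\begin{lemma}\label{L:ext}
If $M$ is generically free, then $\Ext^1(M,N)\cong(H_1\cap\delta H)/\delta H_0$.
\end{lemma}

\begin{proof}
An extension of $M$ by $N$ splits as a sequence of graded $\C[y]$-modules. It is therefore given by letting $x$ act on $N\oplus M$ as
\[
X_\varphi=\begin{pmatrix}x&\varphi\\0&x\end{pmatrix},\qquad\varphi\in H_1,
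\]
and the only constraint on $\varphi$ is that $X_\varphi^k=0$. For $\psi\in H$ we have, on $\ov N\oplus\ov M$,
\begin{equation}\label{E:conjugate}
\begin{pmatrix}1&\psi\\0&1\end{pmatrix}^{-1}X_\varphi\begin{pmatrix}1&\psi\\0&1\end{pmatrix}=X_{\varphi+\delta\psi}.
\end{equation}
Equivalences of extensions are the conjugations with $\psi\in H_0$, and sums and scalar multiples of extensions correspond to those of $\varphi$. Hence
\[
\Ext^1(M,N)\cong\{\varphi\in H_1\mid X_\varphi^k=0\}/\delta H_0.
\]

If $X_\varphi^k=0$, then setting $y=1$ gives an extension of $\ov M$ by $\ov N$ over $\Lambda$. It splits because $\ov M$ is free, and by \eqref{E:conjugate} this means that $\varphi\in\delta H$. Conversely, if $\varphi\in H_1\cap\delta H$, then at $y=1$ the map $X_\varphi$ is conjugate to $X_0$, so $X_\varphi^k=0$.
\end{proof}

\subsection{The Trace Pairing}

In the notation above, the integer $\nu(M,N)$ of Theorem D is the number of pairs $(i,j)$ with $\ell_i=m_j$.

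\begin{theorem}\label{T:general}
If $M,N\in\cC$ are generically free of ranks $r$ and $r'$, then
\[
\dim\Ext^1(M,N)=\dim\Hom(M,N)+\dim\Hom(N,M)-krr'-\nu(M,N).
\]
\end{theorem}

\begin{proof}
Define $H'$, $H'_s$, and $\delta'$ by exchanging $M$ and $N$. The pairing $(\psi,\psi')\mapsto\tr(\psi\psi')$ between $H$ and $H'$ is perfect. The spaces $H_0$, $H_1$, and $H'_0$ consist of the matrices supported on the pairs with $\ell_i\leq m_j$, with $\ell_i<m_j$, and with $\ell_i\geq m_j$, respectively. Thus
\[
H_1^\perp=H'_0\qquad\text{and}\qquad\dim H_0+\dim H'_0=\dim H+\nu(M,N).
\]
Since $\tr((\delta\psi)\psi')=-\tr(\psi(\delta'\psi'))$, we also have
\[
(\delta H)^\perp=\ker\delta'\cong\Hom_\Lambda(\Lambda^{r'},\Lambda^r),
\]
which has dimension $krr'$. It follows that $(H_1\cap\delta H)^\perp=H'_0+\ker\delta'$. Applying \eqref{E:hom} in both directions, we obtain
\begin{align*}
\dim(H_1\cap\delta H)&=\dim H-\dim H'_0-krr'+\dim\Hom(N,M),\\
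\dim\delta H_0&=\dim H_0-\dim\Hom(M,N).
\end{align*}
By Lemma \ref{L:ext}, subtracting the second line from the first gives the formula.
\end{proof}

\section{Compatibility}

We now return to rank $1$, and fix two $k$-subsets $\unl$ and $\um$. Our goal is the main result.

\begin{theorem}\label{T:compatible}
We have $\Ext^1(I(\unl),I(\um))=0$ if and only if $p_{\unl}$ and $p_{\um}$ are compatible.
\end{theorem}

Section \ref{S:walk} attaches a walk to the two subsets, Section \ref{S:dimension} expresses $\dim\Ext^1$ through its range, and Section \ref{S:crossings} deduces the theorem.

\subsection{The Walk of a Pair of Subsets}\label{S:walk}

For $d\in\Z$, set
\[
w(d)=|\{j\mid m_j\leq d\}|-|\{i\mid\ell_i\leq d\}|.
\]
This function is zero for $|d|$ large. It rises by $1$ at each element of $\um\setminus\unl$, falls by $1$ at each element of $\unl\setminus\um$, and does not change elsewhere. In particular $0\leq\max w\leq k$.

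\begin{lemma}\label{L:walk}
Let $0\leq s\leq k$. Then $\ell_i\leq m_{i+s}$ for all $1\leq i\leq k-s$ if and only if $s\geq\max w$. Consequently,
\[
\alpha(\unl,\um)=k-\max w\qquad\text{and}\qquad\beta(\unl,\um)=k+\min w.
\]
\end{lemma}

\begin{proof}
As $w$ starts at $0$ and rises only at elements of $\um$, we have $\max w\leq s$ if and only if $w(m_j)\leq s$ for all $j$. The inequality $w(m_j)\leq s$ says that at least $j-s$ elements of $\unl$ are at most $m_j$. This is automatic for $j\leq s$, and means $\ell_{j-s}\leq m_j$ for $j>s$. The first claim follows, and taking $s=k-p$ gives the formula for $\alpha$. Exchanging $\unl$ and $\um$ replaces $w$ by $-w$, which gives the formula for $\beta$.
\end{proof}

\subsection{Dimension Formula}\label{S:dimension}

To apply Theorem \ref{T:general}, it remains to count morphisms.

\begin{theorem}\label{T:dimension}
We have
\begin{align*}
\dim\Ext^1(I(\unl),I(\um))&=\alpha(\unl,\um)+\beta(\unl,\um)-k-|\unl\cap\um|\\
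&=|\um\setminus\unl|-(\max w-\min w).
\end{align*}
\end{theorem}

\begin{proof}
At $y=1$, both modules become $\Lambda$, and both monomial bases become $1,x,\dots,x^{k-1}$. So $\ker\delta$ consists of the multiplications by elements $\sum_{s=0}^{k-1}c_sx^s$. The matrix of such a map has the entry $c_s$ in each position $(i+s,i)$, and zeros above the diagonal. By Lemma \ref{L:walk}, it lies in $H_0$ exactly when $c_s=0$ for all $s<\max w$. Hence \eqref{E:hom} gives
\[
\dim\Hom(I(\unl),I(\um))=k-\max w=\alpha(\unl,\um).
\]
By symmetry, $\dim\Hom(I(\um),I(\unl))=\beta(\unl,\um)$. The first formula is now Theorem \ref{T:general} with $r=r'=1$ and $\nu=|\unl\cap\um|$. The second follows from it by Lemma \ref{L:walk}.
\end{proof}

\begin{example}
For $\unl=\{-2,0,2\}$ and $\um=\{-1,2,3\}$, the walk visits $0,-1,0,-1,0$ in turn. So $\alpha=3$, $\beta=2$, and $\Ext^1$ has dimension $2-1=1$, in agreement with \cite[Section 4.3]{ACFGS}. For $\unl=\{1,3,\dots,2k-1\}$ and $\um=\{2,4,\dots,2k\}$, the walk again takes only the values $0$ and $-1$, so the dimension is $k-1$.
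\end{example}

\subsection{Crossings}\label{S:crossings}

Write $P=\unl\setminus\um$ and $Q=\um\setminus\unl$. By an \emph{arc} we mean a finite interval of $\Z$, possibly empty, or the complement of one.

\begin{proof}[Proof of Theorem \ref{T:compatible}]
Let $c\leq d$. The number $|Q\cap A|-|P\cap A|$ equals $w(d)-w(c)$ when $A=\{c+1,\dots,d\}$, and $w(c)-w(d)$ when $A$ is the complement of this interval. Its largest value over all arcs $A$ is therefore $\max w-\min w$, and Theorem \ref{T:dimension} becomes
\begin{equation}\label{E:arcs}
\dim\Ext^1(I(\unl),I(\um))=\min_{A\text{ an arc}}\bigl(|Q\setminus A|+|P\cap A|\bigr).
\end{equation}
This is zero exactly when some arc contains $Q$ and avoids $P$, that is, when one of $P$ and $Q$ lies in a finite interval avoiding the other. List $P\cup Q$ in increasing order, and cut the list into maximal runs of elements from the same set. Such an interval exists exactly when there are at most three runs, whereas a crossing exists exactly when there are at least four.
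\end{proof}

\begin{remark}
The argument with runs applies to any two disjoint finite sets of integers. So deleting a set $D$ from $P\cup Q$ leaves no crossing if and only if $D$ contains $(Q\setminus A)\cup(P\cap A)$ for some arc $A$. By \eqref{E:arcs}, the dimension of $\Ext^1(I(\unl),I(\um))$ is thus the least number of points that must be deleted from the symmetric difference of $\unl$ and $\um$ to remove every crossing.
\end{remark}

\end{document}
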